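\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EMD}{\mathrm{EMD}}
\newcommand{\EMDuT}{\mathrm{EMDuT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Euclidean Earth Mover's Distance under Translation\\ in Subexponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Earth Mover's Distance under Translation ($\EMDuT$) is the smallest total length of a matching of $m$ blue points into $n$ red points, where the blue set may first be translated. For the Euclidean metric, the fastest known $(1+\eps)$-approximation with polylogarithmic dependence on $1/\eps$ tries every matching. Bringmann, Staals, W\k{e}grzycki, and van Wordragen asked to close the gap between this exponential upper bound and their quadratic lower bound.

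We show that exponential time is not needed. In every fixed dimension, we give a deterministic $(1+\eps)$-approximation running in time $2^{\Oh(\sqrt m\log^2 m)}\,n^{\Oh(1)}\log(2/\eps)$. The algorithm computes a list of subexponentially many matchings that contains an exactly optimal matching for every translation. Such a list exists whenever the edge costs are semi-algebraic functions of constant complexity in a constant number of parameters. Hence we also obtain subexponential algorithms for rigid motions and affine maps, for matching with outliers, and for points with polynomially bounded integer weights.
\end{abstract}

\section{Introduction}

\paragraph{Earth Mover's Distance (EMD).}
Let $B$ be a set of $m$ blue points and $R$ a set of $n\ge m$ red points in $\R^d$, where $d$ is a constant. Their Earth Mover's Distance in the $L_p$ metric is
\[
 \EMD_p(B,R)=\min_{\text{injective }\phi\colon B\to R}\ \sum_{b\in B}\|b-\phi(b)\|_p .
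\]
This measure is a standard tool for comparing images and shapes~\cite{RTG}. Computing it is an assignment problem and takes polynomial time.

\paragraph{Earth Mover's Distance under Translation (EMDuT).}
To compare two shapes regardless of their position, Cohen and Guibas~\cite{CG} proposed the measure
\[
 \EMDuT_p(B,R)=\min_{\tau\in\R^d}\EMD_p(B+\tau,R).
\]
The $L_1$ and $L_\infty$ cases are well understood. Eppstein et al.~\cite{EKSS} gave a polynomial-time algorithm in the plane. Bringmann, Staals, W\k{e}grzycki, and van Wordragen~\cite{BSWW} obtained time $n^{\Oh(d)}$ in $\R^d$ and showed that time $n^{o(d)}$ contradicts the Exponential Time Hypothesis. Both algorithms search the vertices of a hyperplane arrangement that does not depend on the matching.

The Euclidean case has no such arrangement. For a fixed matching, the best translation is a geometric median. It depends on all matched pairs, and in general it cannot be expressed by radicals~\cite{Bajaj}. The natural substitute for an exact algorithm is therefore a $(1+\eps)$-approximation whose running time grows only polylogarithmically in $1/\eps$. The approximation schemes of Cabello et al.~\cite{CGKR} and Agarwal et al.~\cite{AKKMRSX} search a grid of translations, so they take time polynomial in $1/\eps$. For high precision, the best bound recorded in~\cite{BSWW} is $n^{\Oh(n)}\log^3(1/\eps)$, which comes from running a geometric median algorithm~\cite{CLMPS} on every matching. That paper proves a quadratic conditional lower bound and names the complexity of $\EMDuT_2$ as its main open problem.

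\paragraph{Parametric matching.}
The underlying combinatorial question is how many matchings are needed so that every translation has an optimal one among them. Rote~\cite{Rote} raised it for squared Euclidean distances in the plane, where Ben-Avraham et al.~\cite{BHJKRST} proved the bound $\Oh(n^2m^{3.5}(e\ln m+e)^m)$. Agarwal et al.~\cite{AKKMRSX} pose it for all powers of the distance, and also for matchings that leave out some points of both sets.

For arbitrary edge costs that are linear in one parameter, the number of matchings needed is at most $2^{\Oh(n)}$ and can be as large as $n^{\Omega(\log n)}$; see Hrube\v{s} and Yehudayoff~\cite{HY}. The lower bound comes from Carstensen's construction for parametric shortest paths~\cite{Carstensen}. In the linear and the squared Euclidean setting, the costs of two matchings differ by an affine function of the parameters. For $\EMDuT_2$ they differ by a signed sum of up to $2m$ square roots.

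\subsection{Our Results}

All our algorithms are deterministic. The constants hidden in the $\Oh$-notation may depend on the dimension.

\paragraph{EMDuT for the $L_2$ metric.}
Our main result is a subexponential algorithm for high precision. It runs on the Real RAM with square roots.

\begin{theorem}[Algorithm for $L_2$ metric]\label{thm:main}
Fix $d\ge2$. Given $\eps\in(0,1)$ and sets $B,R\subseteq\R^d$ with $2\le m=|B|\le n=|R|$, a translation and a matching of cost at most $(1+\eps)\,\EMDuT_2(B,R)$ can be computed in time
\[
 2^{\Oh(\sqrt m\log^2m)}\cdot n^{\Oh(1)}\cdot\log(2/\eps).
\]
\end{theorem}

For $m=n$, the exponent drops from $\Oh(n\log n)$ to $\Oh(\sqrt n\log^2n)$. The superpolynomial factor depends only on the smaller set. In particular, the time is polynomial for patterns of size $m=\Oh(\log^2n/(\log\log n)^4)$.

\paragraph{Listing optimal matchings.}
Theorem~\ref{thm:main} follows from a general statement about nonlinear costs. Let every pair $e\in B\times R$ have a cost $w_e(t)$ that depends on a parameter $t\in T\subseteq\R^q$, where $q$ is constant. We call this a \emph{semi-algebraic cost family} if $T$ and the graph of each $w_e$ are given by Boolean formulas of constant size over polynomial inequalities of constant degree. The coefficients of these polynomials are part of the input. For example, the cost $y=\|b+t-r\|_2$ is given by $y\ge0$ and $y^2=\|b+t-r\|_2^2$. A \emph{$k$-matching} is a set of $k$ disjoint pairs.

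\begin{theorem}[Listing Optimal Matchings]\label{thm:list}
Given a semi-algebraic cost family on $B\times R$ and an integer $k$ with $2\le k\le|B|\le|R|=n$, we can compute in time $2^{\Oh(\sqrt k\log^2k)}n^{\Oh(1)}$ a list of $k$-matchings that contains a minimum-cost $k$-matching for every $t\in T$.
\end{theorem}

The theorem covers every fixed rational power of the $L_p$ distance, for every fixed rational $p\ge1$, and any constant-degree algebraic motion of the points. It thus gives a subexponential bound on the number of matchings needed in the diagrams of~\cite{AKKMRSX}.

\paragraph{Weights and other transformations.}
In many applications the points carry weights, and the blue set may also be rotated or scaled. Given positive integer weights and an integer $U$, a \emph{plan} $x$ sends total mass $U$ from $B$ to $R$ without exceeding the weight of any point. We write $x_{br}$ for the mass sent from $b$ to $r$. The next result holds in the bit model.

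\begin{theorem}[General Transformations]\label{thm:general}
Fix a semi-algebraic set $T$ of affine maps of $\R^d$ defined over the rationals, such as all translations, rigid motions, or similarities. Given $\eps\in(0,1)$, a feasible mass $U\ge1$, and weighted sets $B,R\subseteq\mathbb Q^d$ with $N$ points in total, a $(1+\eps)$-approximation of
\[
 \inf_{t\in T}\ \min_{\text{plan }x}\ \sum_{(b,r)\in B\times R}x_{br}\,\|t(b)-r\|_2
\]
can be computed in time $2^{\Oh(\sqrt{N\log(NU)}\,\log^{3/2}N)}$ times a polynomial in the input size and $\log(1/\eps)$. For unit weights and $U=k\ge2$, the first factor can be replaced by $2^{\Oh(\sqrt k\log^2k)}$.
\end{theorem}

\medskip
We now outline the proof for $m=n$, ignoring logarithmic factors in $\sqrt n$. We partition the parameter space according to all comparisons, with small coefficients, between the costs of alternating cycles of length about $\sqrt n$. Each comparison involves only about $\sqrt n$ edges, so there are subexponentially many classes, even for nonlinear costs. The optimal matching can still change within a class. However, we show that it is determined by the class together with about $\sqrt n$ of its own edges.

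To find these edges, we take the residual graph of the optimal matching, with nonnegative reduced costs. We delete about $\sqrt n$ matched edges so that every remaining cycle $C$ is a signed sum of short closed walks. Crucially, no arc on these walks is more expensive than the most expensive arc of $C$. The sum therefore has little cancellation, and rough knowledge of the ratios between its terms determines the sign of the cost of $C$.

The deletion step uses region growing, as developed for directed graphs by Leighton and Rao~\cite{LR} and Seymour~\cite{Seymour}. We need one decomposition that works for all cost thresholds at once. This is an offline form of the low-diameter decompositions under edge deletions of Chechik et al.~\cite{CHILP} and Probst Gutenberg and Wulff-Nilsen~\cite{PW}. Replacing real costs by rational ones that pass the same sign tests is an idea of Frank and Tardos~\cite{FT}.

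\subsection{Open Problems}

\paragraph{EMDuT for the $L_2$ metric.}
Our result narrows the gap left in~\cite{BSWW}, but does not close it. We prove no new lower bound, and we do not claim that the square root in the exponent is optimal. Can $\EMDuT_2$ be approximated in time $n^{\Oh(\log n)}\cdot\mathrm{polylog}(1/\eps)$, at least in the plane?

\paragraph{Parametric matching.}
By the lower bound for linear costs, the list in Theorem~\ref{thm:list} cannot always have polynomial size. Does quasi-polynomial size suffice? For shortest paths with one linear parameter it does, as Gusfield showed~\cite{Gusfield}.

\section{Preliminaries}

We write $\log$ for the binary logarithm and $[j]$ for $\{1,\dots,j\}$.

\paragraph{Plans.}
Let $B$ and $R$ be finite sets, regarded as disjoint, and let $N=|B|+|R|$. Let $\mu$ assign a positive integer weight to each element, and let $U$ be an integer with $1\le U\le\min\{\mu(B),\mu(R)\}$. We may assume that no weight exceeds $U$. For $x\in\R_{\ge0}^{B\times R}$, the \emph{load} of $v\in B\cup R$ is the sum of $x_e$ over the pairs $e$ that contain $v$. We call $x$ a \emph{plan} if $\sum_ex_e=U$ and every $v$ has load at most $\mu(v)$. For unit weights and $U=k$, the integral plans are exactly the $k$-matchings.

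The plans form a flow polytope, so its vertices are integral. This remains true if we add integer lower bounds on some coordinates.

We break ties using a fixed order of the pairs. For a cost vector $w\in\R^{B\times R}$ and a nonempty polytope $P$ of plans, the \emph{canonical plan of $w$ in $P$} is the lexicographically smallest minimizer of $\ip wx$ over $P$. It is a vertex of $P$. When $P$ is the set of all plans, we denote it by $x(w)$. The support of $x(w)$ is a forest, since along a cycle we could shift mass in both directions. Hence the number of pairs in its support is at most
\[
 \kappa:=\max\{2,\min\{U,N\}\}.
\]

\paragraph{Residual graphs.}
The \emph{residual graph} $D(x)$ of a plan $x$ has the $\nu:=N+2$ vertices $B\cup R\cup\{\alpha,\omega\}$ and three kinds of arcs:
\begin{itemize}
\item a \emph{forward arc} $b\to r$ of cost $w_{br}$, for every pair $(b,r)$;
\item a \emph{backward arc} $r\to b$ of cost $-w_{br}$, whenever $x_{br}>0$;
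\item arcs of cost zero: $\alpha\to b$ and $r\to\omega$ for the points whose load is below their weight, and $b\to\alpha$ and $\omega\to r$ for the points whose load is positive.
\end{itemize}
Cycles are always directed and simple. For a closed walk $Q$, let $\chi(Q)\in\Z^{B\times R}$ count, for each pair, the traversals of its forward arc minus the traversals of its backward arc. The cost of $Q$ is then $\ip w{\chi(Q)}$. Only forward arcs leave $B\cup\{\alpha\}$, and only backward arcs enter it. So $Q$ traverses both kinds equally often, and
\begin{equation}\label{eq:norm}
 \|\chi(Q)\|_1\le2\cdot(\text{number of traversals of backward arcs by }Q).
\end{equation}
We use flow decomposition and the reduced cost optimality condition.

\begin{fact}[{see~\cite{AMO}}]\label{fact:flow}
Let $x$ be a plan.
\begin{enumerate}
\item For every plan $x'$, the difference $x'-x$ is a combination, with positive coefficients, of vectors $\chi(C)$ for cycles $C$ of $D(x)$. These cycles use the backward arc of a pair $e$ only if $x'_e<x_e$.
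\item If $x$ minimizes $\ip wx$ over all plans, then there is a potential $\pi$ such that every arc $a=(u,v)$ of $D(x)$ has nonnegative \emph{reduced cost} $c(a):=\mathrm{cost}(a)+\pi(u)-\pi(v)$.
\end{enumerate}
\end{fact}

The potentials cancel along a closed walk, so its cost equals the sum of its reduced costs.

\section{Structure of Optimal Plans}

In this section we show that comparisons between short sums of costs determine the canonical plan up to a few coordinates. The cost vectors here are arbitrary; parameters appear only in Section~\ref{sec:list}.

\begin{definition}[Tests]\label{def:tests}
Let $\rho\ge1$ be an integer and let $A:=5\nu^2$. A \emph{$\rho$-test} is a vector $jz-j'z'$, where $j,j'\in\{0,\dots,A\}$ and $z,z'\in\Z^{B\times R}$ have $L_1$ norm at most $8\rho+6$. Two cost vectors $w,w'$ are \emph{$\rho$-equivalent} if $\ip wg$ and $\ip{w'}g$ have the same sign in $\{-,0,+\}$ for every $\rho$-test $g$.
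\end{definition}

There are $N^{\Oh(\rho)}$ tests, and each has at most $16\rho+12$ nonzero entries.

\begin{theorem}[Structure Theorem]\label{thm:structure}
Let $w$ and $w'$ be $\rho$-equivalent, and let $x=x(w)$. There is a set $X$ of at most $\kappa\log^2\kappa/\rho$ pairs in the support of $x$ such that $x$ is the canonical plan of $w'$ in
\[
 P_X:=\{\text{plans }x' \mid x'_e\ge x_e\text{ for all }e\in X\}.
\]
\end{theorem}

We prove the graph decomposition that provides $X$ in Section~\ref{sec:cut}, and derive the theorem in Section~\ref{sec:signs}.

\subsection{Cutting Cycles at All Thresholds}\label{sec:cut}

Consider a directed graph $H$ in which every arc has a real \emph{label} and some arcs are \emph{marked}. Later, the labels will be reduced costs and the marked arcs will be the backward arcs. Let $\theta(C)$ be the largest label on a cycle $C$.

We call $C$ \emph{good in $H$} if, for all vertices $u,v$ of $C$, there is a path from $u$ to $v$ in $H$ that has at most $2\rho+1$ marked arcs and only labels at most $\theta(C)$. Otherwise $C$ is \emph{bad}. Note that a cycle that is good in a subgraph of $H$ is also good in $H$.

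\begin{lemma}[Cutting Lemma]\label{lem:cut}
Let $D$ be such a graph with at most $\kappa$ marked arcs, where $\kappa\ge2$. There is a set of at most $\kappa\log^2\kappa/\rho$ marked arcs that meets every bad cycle of $D$.
\end{lemma}

\begin{proof}
Let $\gamma:=(\ln\kappa)/\rho$. We prove by induction on $j$ that the bad cycles of any subgraph $H$ with $j$ marked arcs can be met by at most $\gamma j\log j$ marked arcs, where $0\log0=0$. This implies the lemma.

If $H$ has no bad cycle, there is nothing to do. This includes the case $j=0$. Otherwise, choose a bad cycle $C$ with the largest value of $\theta(C)$. Let $H'$ be obtained from $H$ by removing all arcs with label above $\theta(C)$. Then every bad cycle of $H$ lies in $H'$.

Let $\dist$ be the distance in $H'$ when marked arcs have length one and all other arcs have length zero. Since $C$ is bad, it has vertices $u,v$ with $2\rho+1<\dist(u,v)<\infty$. Define
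\[
 S_i:=\{y\mid\dist(u,y)\le i\}\quad(0\le i\le\rho),\qquad
 S':=\{y\mid\dist(y,v)\le\rho\}.
\]
No arc of $H'$ has its tail in $S_\rho$ and its head in $S'$, as this would give $\dist(u,v)\le2\rho+1$. Hence at most $j/2$ marked arcs of $H'$ have their tail in $S_\rho$, or at most $j/2$ have their head in $S'$. The two cases are exchanged by reversing all arcs and swapping $u$ with $v$, so we assume the first.

Let $s_i$ be the number of marked arcs of $H'$ with tail in $S_i$. The first marked arc on a path from $u$ to $v$ has its tail in $S_0$. Thus
\[
 1\le s_0\le s_1\le\dots\le s_\rho\le j/2\le\kappa,
\]
and some $i\in[\rho]$ satisfies $s_i/s_{i-1}\le\kappa^{1/\rho}$. Fix this $i$ and write $s:=s_i$. Let $F$ be the set of arcs of $H'$ that leave $S_i$. Every arc of $F$ is marked and has its tail in $S_i\setminus S_{i-1}$, since otherwise its head would lie in $S_i$. Therefore
\[
 |F|\le s_i-s_{i-1}\le(1-\kappa^{-1/\rho})\,s\le\gamma s.
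\]

Let $H_1$ and $H_2$ be the subgraphs of $H'$ induced by $S_i$ and by its complement. They have at most $s<j$ and at most $j-s<j$ marked arcs, respectively. A bad cycle of $H$ that avoids $F$ lies in $H_1$ or in $H_2$, and it is bad there as well. So it suffices to take $F$ together with the sets that induction provides for $H_1$ and $H_2$. Their total size is at most
\[
 \gamma s+\gamma s\log s+\gamma(j-s)\log j\le\gamma j\log j,
\]
where we used $1+\log s\le\log j$.
\end{proof}

\subsection{Signs of Good Cycles}\label{sec:signs}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Label the arcs of $D(x)$ by the nonnegative reduced costs for $w$ from Fact~\ref{fact:flow}, and mark the backward arcs. There are at most $\kappa$ marked arcs. Apply Lemma~\ref{lem:cut}, and let $X$ be the set of pairs whose backward arcs it selects. Then $X$ has the claimed size.

\begin{claim}\label{claim:sign}
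For every good cycle $C$ of $D(x)$, the costs $\ip w{\chi(C)}$ and $\ip{w'}{\chi(C)}$ are both zero or both positive.
\end{claim}

\begin{proof}
Let $\theta:=\theta(C)$ and fix a vertex $h$ of $C$. For each vertex $v$ of $C$, choose simple paths $P_v$ from $h$ to $v$ and $P'_v$ from $v$ to $h$ as in the definition of a good cycle. For each arc $a=(u,v)$ of $C$ and each vertex $v$ of $C$, form the closed walks
\[
 Q_a:=P_u\,a\,P'_v\qquad\text{and}\qquad Q_v:=P_v\,P'_v.
\]
Every vertex of $C$ is the head of one arc of $C$ and the tail of another. Hence the paths cancel, and
\begin{equation}\label{eq:sum}
 \chi(C)=\sum_a\chi(Q_a)-\sum_v\chi(Q_v).
\end{equation}
This sum has at most $2\nu$ terms. Let $Q$ be any of the walks in it. It traverses backward arcs at most $4\rho+3$ times, so $\|\chi(Q)\|_1\le8\rho+6$ by~\eqref{eq:norm}. Moreover, it has fewer than $2\nu$ arcs, each with reduced cost in $[0,\theta]$, so
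\begin{equation}\label{eq:range}
 0\le\ip w{\chi(Q)}\le2\nu\theta.
\end{equation}

Suppose first that $\theta=0$. Then every such walk $Q$ has cost zero under $w$. Since $\chi(Q)$ is a test, it also has cost zero under $w'$. By~\eqref{eq:sum}, both costs of $C$ are zero.

Now suppose that $\theta>0$. All reduced costs are nonnegative, so $\ip w{\chi(C)}\ge\theta>0$. Let $Q^*$ be the walk in~\eqref{eq:sum} with the largest cost under $w$, and put
\[
 M:=\ip w{\chi(Q^*)},\qquad M':=\ip{w'}{\chi(Q^*)}.
\]
From~\eqref{eq:sum} and~\eqref{eq:range} we get $0<M\le2\nu\theta$. As $\chi(Q^*)$ is a test, we also have $M'>0$.

For every walk $Q$ in the sum and every $j\in\{0,\dots,A\}$, the vector $A\chi(Q)-j\chi(Q^*)$ is a test. So the two ratios $\ip w{\chi(Q)}/M$ and $\ip{w'}{\chi(Q)}/M'$ compare in the same way with each of the numbers $0,1/A,\dots,1$. The first ratio lies in $[0,1]$, and therefore the ratios differ by at most $1/A$. Summing over the terms of~\eqref{eq:sum} gives
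\[
 \frac{\ip{w'}{\chi(C)}}{M'}\ \ge\ \frac{\ip w{\chi(C)}}{M}-\frac{2\nu}{A}\ \ge\ \frac1{2\nu}-\frac2{5\nu}\ >\ 0.\qedhere
\]
\end{proof}

We return to the theorem. Clearly $x\in P_X$. Let $x'$ be any plan in $P_X$, and use Fact~\ref{fact:flow} to write $x'-x=\sum_C\lambda_C\chi(C)$ with all $\lambda_C>0$. None of these cycles uses the backward arc of a pair in $X$, so all of them are good. By Claim~\ref{claim:sign}, we have $\ip{w'}{x'}\ge\ip{w'}x$.

If equality holds, then all these cycles have cost zero under $w'$, and by the claim also under $w$. In that case $x'$ is optimal for $w$, so $x=x(w)$ is lexicographically at most $x'$. This shows that $x$ is the canonical plan of $w'$ in $P_X$.
\end{proof}

\section{Listing Optimal Plans}\label{sec:list}

We now turn the Structure Theorem into an algorithm. We use two results from real algebraic geometry, which we state only in the generality that we need.

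\begin{fact}[{Basu, Pollack, and Roy~\cite{BPR}}]\label{fact:bpr}
Let $q$ be a constant, and consider $s$ real polynomials of degree at most $\Delta$, where $\Delta\ge2$.
\begin{enumerate}
\item Let $\Psi(t,y)$ be a Boolean formula of size $\Oh(s)$ over the signs of these polynomials, in variables $t\in\R^q$ and $y\in\R^h$ with $h\ge1$. A quantifier-free formula equivalent to $\exists y\,\Psi(t,y)$ can be computed with $(s\Delta)^{\Oh(h)}$ arithmetic operations and comparisons. Its size and degree are also $(s\Delta)^{\Oh(h)}$.
\item If the polynomials have only the variables $t\in\R^q$, then all sign vectors that they attain can be listed with $(s\Delta)^{\Oh(1)}$ operations.
\end{enumerate}
For rational coefficients, the bit complexity is polynomial in these bounds and the input size.
\end{fact}

Fix a semi-algebraic cost family, and write $w(t)$ for the cost vector at $t\in T$. The next lemma is the only place in this section where we use the form of the costs.

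\begin{lemma}\label{lem:signs}
Let $g_1,\dots,g_S\in\Z^{B\times R}$ have at most $h\ge1$ nonzero entries each. We can list the sign vectors attained by $(\ip{w(t)}{g_1},\dots,\ip{w(t)}{g_S})$ for $t\in T$ in time $(NS)^{\Oh(1)}(2h)^{\Oh(h)}$.
\end{lemma}

\begin{proof}
Fix $i\in[S]$ and a sign. The statement that $t\in T$ and $\ip{w(t)}{g_i}$ has this sign is an existential formula, with one variable $y_e=w_e(t)$ for each nonzero entry of $g_i$. It involves $\Oh(h)$ polynomials of constant degree. By the first part of Fact~\ref{fact:bpr}, we can eliminate its quantifiers in time $(2h)^{\Oh(h)}$.

We do this separately for each of the $3S$ statements. The resulting formulas contain $S(2h)^{\Oh(h)}$ polynomials in $t$, each of degree $(2h)^{\Oh(h)}$. We list the sign vectors of these polynomials by the second part of Fact~\ref{fact:bpr}. Each of them determines which of the $3S$ statements hold. It therefore determines whether $t\in T$ and, if so, all signs of the values $\ip{w(t)}{g_i}$.
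\end{proof}

The running times in the rest of this section count operations on the Real RAM. For rational input they hold in the bit model up to a factor polynomial in the input size.

\subsection{Weighted Case}

\begin{theorem}\label{thm:weighted}
In time $2^{\Oh(\sqrt{\kappa\log N\log(NU)}\,\log\kappa)}$ we can compute a list of integral plans that contains $x(w(t))$ for every $t\in T$.
\end{theorem}

\begin{proof}
Set
\[
 \lambda:=\frac{\log(NU)}{\log N},\qquad
 \rho:=\big\lceil\sqrt{\kappa\lambda}\,\log\kappa\big\rceil,\qquad
 \xi:=\big\lfloor\kappa\log^2\kappa/\rho\big\rfloor.
\]
Then $\lambda\xi\le\rho$, and the claimed running time is $N^{\Oh(\rho)}$. The algorithm has three steps.
\begin{enumerate}
\item List the sign vectors that the $\rho$-tests attain on $w(t)$ for $t\in T$.
\item For each such sign vector, find a rational vector $w'\in\mathbb Q^{B\times R}$ on which the tests have these signs.
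\item For each such $w'$, each set $X$ of at most $\xi$ pairs, and each choice of values $\ell_e\in[U]$ for $e\in X$, consider the polytope of plans $x'$ with $x'_e\ge\ell_e$ for all $e\in X$. If it is nonempty, output the canonical plan of $w'$ in it.
\end{enumerate}

Every output is a vertex of a flow polytope with integer bounds, and so it is integral. For correctness, fix $t\in T$ and let $x=x(w(t))$. Step~2 produces a vector $w'$ that is $\rho$-equivalent to $w(t)$. Let $X$ be the set given by Theorem~\ref{thm:structure}. When Step~3 tries this set with $\ell_e=x_e$, it outputs $x$. Note that $w'$ need not be the cost vector of any parameter in $T$.

It remains to bound the time. Step~1 is Lemma~\ref{lem:signs} with $S=N^{\Oh(\rho)}$ and $h=\min\{16\rho+12,N^2\}$, so it takes time $N^{\Oh(\rho)}$.

In Step~2 we require $\ip{w'}g\ge1$, $\ip{w'}g=0$, or $\ip{w'}g\le-1$ for each test $g$, according to its sign. This linear program is feasible, since a large multiple of a suitable $w(t)$ satisfies it. Its data are integers of total size $N^{\Oh(\rho)}$. We can thus find a rational solution in time $N^{\Oh(\rho)}$.

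In Step~3, each $w'$ gives at most $(N^2U+1)^\xi=N^{\Oh(\lambda\xi)}=N^{\Oh(\rho)}$ choices. For each choice we solve at most $N^2+1$ linear programs, minimizing first the cost and then the coordinates in order. They have rational data of size $N^{\Oh(\rho)}$; here we use $\log U\le\lambda\log N\le\rho^2\log N$. The total time is therefore $N^{\Oh(\rho)}$.
\end{proof}

\subsection{Unweighted Case}

For $k$-matchings, we first reduce the number of points to $\Oh(k^2)$ using the sorted order of the costs. Such orders also underlie the bounds of Ben-Avraham et al.~\cite{BHJKRST} and of Henze and Jaume~\cite{HJ}.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
For $t\in T$, sort the pairs by $w_e(t)$, breaking ties by the fixed order. The result depends only on the signs of the differences $w_e(t)-w_{e'}(t)$. By Lemma~\ref{lem:signs} with $h=2$, we can list all orders that occur in time $n^{\Oh(1)}$.

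Fix one of these orders. Let $E_1$ be the set of pairs that are among the first $k$ pairs at both of their endpoints. Let $E_2$ consist of the first $2k^2$ pairs of $E_1$, or of all of $E_1$ if it is smaller. We claim that $E_2$ contains an optimal $k$-matching for every $t$ with this order.

To see this, choose an optimal $k$-matching whose pairs have the smallest sum of ranks, and let $e$ be one of its pairs. If $e\notin E_1$, then $k$ earlier pairs share one endpoint with $e$. Their other endpoints are distinct, so one of these pairs is disjoint from the remaining $k-1$ matched pairs. If $e\in E_1\setminus E_2$, then $E_2$ consists of $2k^2$ earlier pairs. Since $E_1$ has maximum degree at most $k$, at most $2k(k-1)$ of them meet the remaining matched pairs. In both cases we can replace $e$ by an earlier pair. This lowers the sum of ranks and does not raise the cost, which is a contradiction.

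Now restrict $B$ and $R$ to the at most $4k^2$ endpoints of $E_2$. For every $t$ with the given order, an optimal $k$-matching of the restricted instance is also optimal for the original one. We apply Theorem~\ref{thm:weighted} to the restricted instance, with unit weights, $U=\kappa=k$, and $N\le4k^2$. This takes time $2^{\Oh(\sqrt k\log^2k)}$. We output the union of the lists over all orders.
\end{proof}

\section{Algorithms for the Euclidean Metric}

Suppose a list contains an optimal plan for every transformation. Then the overall optimum is the minimum, over the plans on the list, of the best cost of that single plan. It remains to optimize the transformation for a fixed plan.

\subsection{Translations}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:list} with $k=m$, $T=\R^d$, and $w_{br}(\tau)=\|b+\tau-r\|_2$. Consider a matching $\phi$ on the list. With $p_b:=\phi(b)-b$, its cost is
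\[
 f(\tau)=\sum_{b\in B}\|\tau-p_b\|_2 .
\]
This function is convex and $m$-Lipschitz. Let $\tau^*$ be a minimizer and let $\opt:=f(\tau^*)$.

Let $\tau_0$ be the point $p_b$ with the smallest value of $f$, and put $v:=f(\tau_0)$. Some $p_b$ is within distance $\opt/m$ of $\tau^*$, so $\opt\le v\le2\,\opt$. If $v=0$, then $\tau_0$ is optimal. Otherwise, the triangle inequality gives $m\|\tau^*-\tau_0\|_2\le\opt+v\le2v$. Hence $\tau^*$ lies in the ball of radius $2v/m$ around $\tau_0$, and on this ball $f$ takes values in $[0,3v]$.

For a convex function on a ball with values in $[0,3v]$, the ellipsoid method finds in $j$ steps a point with additive error $\Oh(v)\cdot e^{-j/(2d^2)}$; see~\cite[Section~2.2]{Bubeck}. Each step evaluates $f$ and a subgradient, which takes time $\Oh(m)$. So $\Oh(\log(2/\eps))$ steps give a translation of cost at most $(1+\eps)\,\opt$. We do this for every matching on the list and return the best result.
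\end{proof}

\subsection{General Transformations}

For rigid motions, optimizing a fixed plan is no longer a convex problem. We handle it by replacing each square root with a piecewise polynomial function.

\begin{lemma}\label{lem:fixed}
In the setting of Theorem~\ref{thm:general}, let $x$ be an integral plan and let $f(t):=\sum_{b,r}x_{br}\|t(b)-r\|_2$. We can compute a $(1+\eps)$-approximation of $\inf_{t\in T}f(t)$ in time polynomial in the input size and $\log(1/\eps)$.
\end{lemma}

\begin{proof}
Let $\delta:=\eps/(2U)$, and let $J=\Oh(\log(1/\delta))$ be the least integer with $(3/4)^J\le\delta$. We first define a function $\psi$ with $|\psi(z)-\sqrt z|\le\delta$ for all $z\in[0,1]$.

For $z\le4^{-J}$ we set $\psi(z):=0$. For $z\in(4^{-j-1},4^{-j}]$ with $0\le j<J$, put $y:=1-4^jz\in[0,3/4)$. The binomial series gives
\[
 \sqrt z=2^{-j}\sqrt{1-y}=2^{-j}\Big(1-\sum_{i\ge1}c_iy^i\Big),
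\]
where the $c_i$ are positive rationals with $\Oh(i)$ bits and with sum one. We let $\psi(z)$ be this series truncated after $i=J$. In both cases the error is at most $(3/4)^J\le\delta$.

We identify an affine map with its $d^2+d$ coefficients. For a pair $e=(b,r)$ in the support of $x$, the function $q_e(t):=\|t(b)-r\|_2^2$ is a quadratic polynomial in $t$. Let $\sigma\ge0$ be defined by $\sigma^2=\sum_eq_e(t)$, where the sum runs over the support. Since $x_e\ge1$ on the support, we have $\sigma\le f(t)$. Define $\tilde f(t):=0$ if $\sigma=0$, and otherwise
\[
 \tilde f(t):=\sigma\sum_ex_e\,\psi\big(q_e(t)/\sigma^2\big).
\]
Then $|\tilde f(t)-f(t)|\le\sigma U\delta\le(\eps/2)f(t)$ for every $t$.

Treat $\sigma$ as an additional variable. The pieces of $\psi$ that occur in $\tilde f(t)$ are determined by the signs of the $\Oh(N^2J)$ polynomials $4^jq_e(t)-\sigma^2$, for $0\le j\le J$. There are constantly many variables, so Fact~\ref{fact:bpr} lists the possible sign vectors in polynomial time. For a fixed sign vector and $\sigma>0$, the product $\sigma^{2J}\tilde f(t)$ is a polynomial in $(t,\sigma)$ of degree $\Oh(J)$, with rational coefficients of polynomial size.

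For each sign vector we now eliminate $t$ and $\sigma$, subject to these signs, $t\in T$, $\sigma>0$, and $\sigma^2=\sum_eq_e(t)$. We test in the same way whether $\sigma=0$ is possible. In polynomial time, this describes the set $\tilde f(T)\subseteq[0,\infty)$ by sign conditions on univariate rational polynomials. Its infimum is a root of one of the nonzero polynomials in this description. By real root isolation and refinement~\cite{BPRbook}, we can identify this root, test whether it is zero, and otherwise approximate it to relative error $\eps$, all in polynomial time. The result is within a factor $1\pm\Oh(\eps)$ of $\inf f$. Rescaling $\eps$ and the output finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The costs $w_{br}(t)=\|t(b)-r\|_2$ form a semi-algebraic cost family on $T$. We compute the list of Theorem~\ref{thm:weighted}. Since $\kappa\le N$, this takes time $2^{\Oh(\sqrt{N\log(NU)}\,\log^{3/2}N)}$ times a polynomial in the input size. For unit weights and $U=k\ge2$ we use Theorem~\ref{thm:list} instead, exchanging the names of the two sets if $|B|>|R|$. Finally, we apply Lemma~\ref{lem:fixed} to every plan on the list and return the smallest value.
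\end{proof}

\begin{thebibliography}{99}

\bibitem{AKKMRSX} P.~K. Agarwal, H. Kaplan, G. Kipper, W. Mulzer, G. Rote, M. Sharir, and A. Xiao. Approximate minimum-weight matching with outliers under translation. In \emph{ISAAC}, 2018. arXiv:1810.10466.

\bibitem{AMO} R.~K. Ahuja, T.~L. Magnanti, and J.~B. Orlin. \emph{Network Flows: Theory, Algorithms, and Applications}. Prentice Hall, 1993.

\bibitem{Bajaj} C. Bajaj. The algebraic degree of geometric optimization problems. \emph{Discrete \& Computational Geometry}, 3:177--191, 1988.

\bibitem{BPR} S. Basu, R. Pollack, and M.-F. Roy. On the combinatorial and algebraic complexity of quantifier elimination. \emph{Journal of the ACM}, 43(6):1002--1045, 1996.

\bibitem{BPRbook} S. Basu, R. Pollack, and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, 2nd edition, 2006.

\bibitem{BHJKRST} R. Ben-Avraham, M. Henze, R. Jaume, B. Keszegh, O.~E. Raz, M. Sharir, and I. Tubis. Partial-matching and Hausdorff RMS distance under translation: Combinatorics and algorithms. arXiv:1411.7273, 2014.

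\bibitem{BSWW} K. Bringmann, F. Staals, K. W\k{e}grzycki, and G. van Wordragen. Fine-grained complexity of Earth Mover's Distance under translation. In \emph{SoCG}, 2024. arXiv:2403.04356.

\bibitem{Bubeck} S. Bubeck. Convex optimization: Algorithms and complexity. \emph{Foundations and Trends in Machine Learning}, 8(3--4):231--357, 2015.

\bibitem{CGKR} S. Cabello, P. Giannopoulos, C. Knauer, and G. Rote. Matching point sets with respect to the Earth Mover's Distance. \emph{Computational Geometry}, 39(2):118--133, 2008.

\bibitem{Carstensen} P.~J. Carstensen. \emph{The Complexity of Some Problems in Parametric Linear and Combinatorial Programming}. PhD thesis, University of Michigan, 1983.

\bibitem{CHILP} S. Chechik, T.~D. Hansen, G.~F. Italiano, J. {\L}\k{a}cki, and N. Parotsidis. Decremental single-source reachability and strongly connected components in $\widetilde O(m\sqrt n)$ total update time. In \emph{FOCS}, 2016.

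\bibitem{CLMPS} M.~B. Cohen, Y.~T. Lee, G.~L. Miller, J. Pachocki, and A. Sidford. Geometric median in nearly linear time. In \emph{STOC}, 2016.

\bibitem{CG} S.~D. Cohen and L.~J. Guibas. The Earth Mover's Distance under transformation sets. In \emph{ICCV}, 1999.

\bibitem{EKSS} D. Eppstein, M. van Kreveld, B. Speckmann, and F. Staals. Improved grid map layout by point set matching. \emph{International Journal of Computational Geometry \& Applications}, 25(2):101--122, 2015.

\bibitem{FT} A. Frank and \'E. Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. \emph{Combinatorica}, 7(1):49--65, 1987.

\bibitem{Gusfield} D. Gusfield. \emph{Sensitivity Analysis for Combinatorial Optimization}. PhD thesis, University of California, Berkeley, 1980.

\bibitem{HJ} M. Henze and R. Jaume. Bottleneck partial-matching Voronoi diagrams and applications. arXiv:1405.0900, 2014.

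\bibitem{HY} P. Hrube\v{s} and A. Yehudayoff. Shadows of Newton polytopes. \emph{Israel Journal of Mathematics}, 256(1):311--343, 2023.

\bibitem{LR} T. Leighton and S. Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{Journal of the ACM}, 46(6):787--832, 1999.

\bibitem{PW} M. Probst Gutenberg and C. Wulff-Nilsen. Decremental SSSP in weighted digraphs: Faster and against an adaptive adversary. In \emph{SODA}, 2020. arXiv:2001.10821.

\bibitem{Rote} G. Rote. Partial least-squares point matching under translations. In \emph{EuroCG}, 2010.

\bibitem{RTG} Y. Rubner, C. Tomasi, and L.~J. Guibas. The Earth Mover's Distance as a metric for image retrieval. \emph{International Journal of Computer Vision}, 40(2):99--121, 2000.

\bibitem{Seymour} P.~D. Seymour. Packing directed circuits fractionally. \emph{Combinatorica}, 15(2):281--288, 1995.

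\end{thebibliography}

\end{document}
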